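\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{Ramsey Goodness and Linear Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikiforov and Rousseau proved that a large connected $q$-degenerate graph of
order $n$ is Ramsey good for $K_p$ if deleting $n^{1-\gamma}$ vertices breaks
it into small components. We show that $\eta n$ vertices may be deleted, where
$\eta=\eta(p,q)>0$, and we prove a converse. It follows that a family of
connected graphs of bounded degeneracy is good for all cliques if and only if
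its members can be broken into components of order $o(n)$ by deleting $o(n)$
vertices. Our proof does not use the regularity lemma, which answers a question
of Fox, He and Wigderson. For fixed $p$ it gives $1/\eta$ exponential in a
power of $q$, and we show that an exponential dependence is necessary. For
triangles the exponent is sharp up to a factor $O(\log q)$.\medskip

\noindent\textit{Mathematics Subject Classification:} 05C55, 05C35.

\noindent\textit{Key words:} Ramsey goodness; degenerate graphs; separators;
joints; books.
\end{abstract}

\tableofcontents

\section{Introduction}

We follow the notation of \cite{NiRo09}. Thus $|G|$ is the order of a graph
$G$, and $G+H$ is the join of $G$ and $H$. A $2$-coloring of $K_N$ is written
$E(K_N)=E(R)\cup E(B)$, where $R$ is the red graph and $B$ is the blue graph.
The \emph{Ramsey number} $r(H_1,H_2)$ is the smallest $N$ for which every such
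coloring has $H_1\subset R$ or $H_2\subset B$. A graph is
\emph{$q$-degenerate} if its vertices can be ordered so that each has at most
$q$ earlier neighbors; we call such an ordering \emph{degenerate}.

Taking $p-1$ disjoint blue cliques, one sees that a connected graph $H$
satisfies
\[
r(K_p,H)\geq(p-1)(|H|-1)+1.
\]
If equality holds, $H$ is called \emph{$p$-good} \cite{Bur81,BuEr83}. We call
a family of graphs $p$-good if all its sufficiently large members are.

In this paper we strengthen the general goodness theorem of Nikiforov and
Rousseau \cite{NiRo09} to the point where its separator condition becomes
necessary as well as sufficient. We begin with the problems that this
addresses.

\subsection{Three problems about $p$-good graphs}

Burr and Erd\H{o}s \cite{BuEr83} conjectured that the connected
$q$-degenerate graphs form a $p$-good family for all $p$ and $q$. Brandt
\cite{Bra96} disproved this using strong expanders, which leaves the following
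question. (For the general problem of describing $p$-good graphs see
\cite[Problem 5.1]{ChLi}.)

\begin{question}
\label{q1}Which families of connected graphs of bounded degeneracy are
$p$-good for every $p$?
\end{question}

The sufficient condition found in \cite{NiRo09} rests on Szemer\'edi's
regularity lemma, and so its constants are of tower type. Fox, He and
Wigderson \cite{FHW23} asked the following.

\begin{question}
\label{q2}Can the regularity lemma be removed completely from the proof of
\cite[Theorem 2.1]{NiRo09}?
\end{question}

The simplest test case for the constants is the \emph{book}
$B_{q,n}=K_q+(n-q)K_1$. The next question goes back to \cite{NiRo04}; see also
\cite{FHW23}.

\begin{question}
\label{q3}How large must $n$ be for $B_{q,n}$ to be $p$-good?
\end{question}

We settle Questions \ref{q1} and \ref{q2}. For Question \ref{q3} we show that
the threshold is at least exponential in $q$.

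\subsection{Earlier results on Ramsey goodness}

Three known results are closest to ours. A \emph{$p$-joint of size $t$}
consists of $t$ distinct $p$-cliques with a common edge, and $js_p(G)$ denotes
the largest size of a $p$-joint in $G$.

\begin{fact}
[{\cite[Theorem 2.1]{NiRo09}}]\label{fNR}Given $p\geq3$, $q\geq1$ and
$0<\gamma<1$, there are $c,\eta>0$ such that, for large $n$, every
$2$-coloring of $K_{p(n-1)+1}$ with $js_{p+1}(R)<cn^{p-1}$ has the following
property. The graph $B$ contains every $q$-degenerate graph of order $n$ that
can be broken into components of order at most $\eta n$ by deleting fewer than
$n^{1-\gamma}$ vertices.
\end{fact}

For bounded maximum degree, Allen, Brightwell and Skokan allowed larger
separators and arbitrary red graphs. A family of connected graphs is
\emph{always-good} if, for every graph $G$, its large members $H$ satisfy
$r(G,H)=(\chi(G)-1)(|H|-1)+s(G)$, where $s(G)$ is the least size of a class in
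a proper $\chi(G)$-coloring of $G$.

\begin{fact}
[\cite{ABS13}]\label{fABS}Let $\mathcal F$ be a family of connected graphs of
bounded maximum degree. Suppose that for all $b,\varepsilon>0$ and all
sufficiently large $H\in\mathcal F$, every subgraph $H'\subset H$ of order at
least $b|H|$ has a nonempty set $U$ of at most $|H'|/2$ vertices with at most
$\varepsilon|U|$ neighbors in $H'-U$. Then $\mathcal F$ is always-good.
\end{fact}

In the opposite direction, it is noted in \cite{ABS13} that Brandt's method
applies to graphs containing a strong expander of linear order, such as a
typical regular graph of large degree.

\begin{fact}
[\cite{FHW23}]\label{fFHW}If $p,q\geq2$ and $n\geq2^{q^{10p}}$, then $B_{q,n}$
is $p$-good.
\end{fact}

\section{Main results}

Call a graph $H$ of order $n$ \emph{$\eta$-splittable} if there is a set
$S\subset V(H)$ with $|S|\leq\eta n$ such that all components of $H-S$ have
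order at most $\eta n$. For large $n$ the blue graphs of Fact \ref{fNR} are
$\eta$-splittable.

\subsection{The main theorem}

Our main result allows separators of linear size, has explicit constants, and
holds for every $n$.

\begin{theorem}
\label{mth}Let $p\geq2$, $q\geq1$ and $\eta=2^{-(2pq)^{30p}}$. For every $n$,
every $2$-coloring $E(K_{p(n-1)+1})=E(R)\cup E(B)$ satisfies at least one of
the following:

(i) $R$ contains a $(p+1)$-joint of size at least $\eta n^{p-1}$;

(ii) $B$ contains all $q$-degenerate $\eta$-splittable graphs of order $n$.
\end{theorem}

In particular, every connected $q$-degenerate $\eta$-splittable graph $H$ is
$(p+1)$-good. As in \cite{NiRo09}, the joint also gives larger red graphs. For
instance, an edge lies in at most $(pn)^{p-2}$ cliques of order $p$, and so
\[
r(K_p+mK_1,H)=p(n-1)+1\qquad\text{for }n=|H|\text{ and }1\leq m\leq\eta p^{2-p}n.
\]

\subsection{The families that are good for all cliques}

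Linear separators are the limit, as the next theorem shows. It makes no
assumption on degrees or degeneracy, and it applies to arbitrarily weak
expanders. We prove it in Section \ref{Sconv}.

\begin{theorem}
\label{conv}For all $0<\eta<1$ and $K\geq1$ there exists $p_0$ such that, if
$p\geq p_0$ and $H$ is a connected graph of order $n\geq3/\eta^2$ that is not
$\eta$-splittable, then $r(K_p,H)>Kpn$.
\end{theorem}

Call a family \emph{weakly crumbling} if, for every $\eta>0$, all its
sufficiently large members are $\eta$-splittable. We can now answer Question
\ref{q1}.

\begin{theorem}
\label{char}For a family $\mathcal F$ of connected $q$-degenerate graphs the
following are equivalent:

(i) $\mathcal F$ is $p$-good for every $p\geq3$;

(ii) there is $K$ such that, for every $p\geq3$, all sufficiently large
$H\in\mathcal F$ satisfy $r(K_p,H)\leq Kp|H|$;

(iii) $\mathcal F$ is weakly crumbling.
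\end{theorem}

Indeed, (i) trivially implies (ii), (ii) implies (iii) by Theorem \ref{conv},
and (iii) implies (i) by Theorem \ref{mth}.

For an example outside Facts \ref{fNR} and \ref{fABS}, take the Cartesian
product of a cubic expander of order $m$ and a path of order
$k=\lceil\log m\rceil$, and add a vertex joined to all others. Deleting this
vertex and every $\lceil\sqrt k\,\rceil$th copy of the expander shows that
these graphs form a weakly crumbling family. Their degrees are unbounded, and
deleting $o(m)$ vertices always leaves a component with almost all the
vertices.

For bounded degrees, goodness for cliques turns out to imply goodness for all
graphs.

\begin{corollary}
A family of connected graphs of bounded maximum degree that is $p$-good for
every $p\geq3$ is always-good.
\end{corollary}

\begin{proof}
The family is weakly crumbling by Theorem \ref{char}. Let $H$ be a member that
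is $\eta$-splittable by a set $S$, and let $H'\subset H$ have order at least
$b|H|$, where $\eta\leq b/4$. Some union $U$ of components of $H'-S$ satisfies
$|H'|/4\leq|U|\leq|H'|/2$, and it has at most $|S|\leq4\eta|U|/b$ neighbors in
$H'-U$. Since $\eta$ is arbitrary, Fact \ref{fABS} applies.
\end{proof}

\subsection{The dependence on the degeneracy}

For triangles we obtain a much better constant in \ref{Stri}.

\begin{theorem}
\label{tri}For $p=2$, Theorem \ref{mth} holds with $\eta=(4q)^{-12000q}$.
\end{theorem}

On the other hand, $\eta$ has to be exponentially small in $q$. This follows
from a lower bound for Question \ref{q3}, proved in Section \ref{Sbook}.

\begin{theorem}
\label{book}If $p\geq3$ and $n>q$ is even with $20\leq n\leq2^{q/2}$, then
$B_{q,n}$ is not $p$-good.
\end{theorem}

So the bound in Fact \ref{fFHW} cannot be made polynomial in $q$. Moreover,
$B_{q,n}$ is $q$-degenerate and $(q/n)$-splittable. Hence, if $\eta^*(p,q)$ is
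the supremum of the values $\eta$ for which Theorem \ref{mth} holds, then for
$q\geq10$,
\[
\lfloor q/2\rfloor-\log_2q\leq\log_2\frac1{\eta^*(p,q)}\leq
\begin{cases}
12000\,q\log_2(4q), & p=2,\\
(2pq)^{30p}, & p\geq3.
\end{cases}
\]
We have not been able to decide whether $\log(1/\eta^*(p,q))=O(q)$ for fixed
$p$.

\subsection{Remarks on the proof methods}

From \cite{NiRo09} we take the enlargement of the separator, the embedding of
components one at a time, and the use of an independent set of vertices of low
degree in the last step. The plan of finding $p$ sets such that every vertex
sends few red edges to one of them follows \cite{NiRo04,FHW23}. We construct
these sets by a maximization argument of the kind used to find a single
regular pair; see \cite{KoSi96,PRR02}.

The restriction to $n^{1-\gamma}$ in Fact \ref{fNR} arises when whole
components are sent across a pair of sets of small blue density, since the
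separator is then placed in a blue clique found by dependent random choice. We
avoid this step. Only single vertices of low degree are sent across such a
pair, after the rest of the graph has been embedded at random, and a weighted
count shows that this gains enough room.

Like Brandt's examples, the colorings for Theorem \ref{conv} are blow-ups of a
fixed graph. Our choice of this graph is suggested by the graphs of large
girth that embed coarsely in Hilbert space \cite{AGS12}. The coloring for
Theorem \ref{book} is a simple random relative of the Bollob\'as--Erd\H{o}s
graph \cite{BoEr76}.

\section{Proofs}

In this section $N=p(n-1)+1$, and a $2$-coloring of $K_N$ is fixed. Write
$\Gamma(w)$ for the set of \emph{red} neighbors of $w$, and set
\[
d(w,V)=|\Gamma(w)\cap V|,\qquad\rho(w,V)=\frac{d(w,V)}{|V|},\qquad
D_\tau(V)=\{w:\rho(w,V)<\tau\}.
\]
Note that $\sum_{w\in X}\rho(w,V)$ is the average of $d(v,X)$ over $v\in V$. A
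nonempty set $Z$ is \emph{$\tau$-sparse} if $\rho(w,Z)\leq\tau$ for all
$w\in Z$.

A \emph{box} is a product $V_1\times\dots\times V_r$ of nonempty vertex sets,
its \emph{sides}, which need not be disjoint. Its \emph{density} is the
proportion of its $r$-tuples that form a red $K_r$.

\subsection{Proof of Theorem \ref{mth}}

The proof uses the following constants:
\begin{align*}
\varepsilon&=(2pq)^{-11}, & \beta&=11p^2q\varepsilon, & \theta&=8pq\beta,\\
\nu&=25^{-q}\varepsilon^2, & \sigma&=25^{-q}/(100pq^2), &&\\
\kappa&=\varepsilon^{2p^3\varepsilon^{-2p}}, & \mu&=\kappa^{p+1}. &&
\end{align*}
Since $\varepsilon\leq2^{-19}p^{-3}q^{-11}$, we have
\begin{equation}
\beta\leq\frac1{1000q^3},\qquad800q^3\theta\leq\frac14,\qquad
800q^3\nu\leq\frac{\sigma\beta}p.\label{const}
\end{equation}
Also $\kappa$ is smaller than each of $\nu$, $\varepsilon^{p^2}$,
$(\varepsilon/2)^p$ and $\varepsilon^2/p$. Finally,
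$\log_2(1/\kappa)\leq(2pq)^{25p}$, and so $\eta\leq\kappa^{2p^2}$.

Suppose for a contradiction that $H$ is a $q$-degenerate $\eta$-splittable
graph of order $n$ and that
\begin{equation}
js_{p+1}(R)<\eta n^{p-1}\qquad\text{and}\qquad H\not\subset B.\label{assum}
\end{equation}
The separator or some component is nonempty, so $n\geq1/\eta$. Write $D(V)$
for $D_\varepsilon(V)$. We divide the argument into claims, whose proofs are
given in \ref{Claims}.

The first claim says that a set which is not too small cannot be joined almost
entirely in blue to many more than $n$ vertices. This is the only place where
the separator of $H$ is needed.

\begin{claim}
\label{c1}If $|V|\geq\mu n$, then every set $X$ satisfies
\[
|X|\leq(1+4pq\varepsilon)n+6q\sum_{w\in X}\rho(w,V).
\]
In particular, $|D(V)|\leq(1+10pq\varepsilon)n$.
\end{claim}

Call a box $V_1\times\dots\times V_r$ \emph{rich} if every box
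$W_1\times\dots\times W_r$ with $W_j\subset V_j$ and
$|W_j|\geq\varepsilon^2|V_j|$ has density at least $\varepsilon^{r^2}$. For
$r=1$ every box is rich. The bound on joints restricts the red edges that meet
a rich box.

\begin{claim}
\label{c2}Let $V_1\times\dots\times V_p$ be a rich box with all sides of size
at least $\mu n$. Then

(i) every vertex $w$ has $\rho(w,V_j)<\varepsilon^2$ for some $j$;

(ii) every red edge $uv$ has
$|\Gamma(u)\cap\Gamma(v)\cap V_j|<\varepsilon^2|V_j|$ for at least two values
of $j$.
\end{claim}

Together, these two claims produce $p$ large sets that are almost blue
cliques.

\begin{claim}
\label{c3}There are disjoint sets $Y_1,\dots,Y_p$ such that

(a) $(1-\beta)n\leq|Y_i|\leq n$, and $d(w,Y_i)\leq\beta n$ for all $w\in Y_i$
and all $i$.
\end{claim}

Building rich boxes once more, now inside the sets $Y_i$, we get information
about every vertex and every red edge.

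\begin{claim}
\label{c4}The sets $Y_1,\dots,Y_p$ also have the following properties:

(b) for every vertex $w$ and every $i$, if $d(w,Y_j)\geq\theta n$ for all
$j\neq i$, then $d(w,Y_i)<\nu n$;

(c) every red edge $uv$ has $|\Gamma(u)\cap\Gamma(v)\cap Y_j|<\theta n$ for at
least two values of $j$.
\end{claim}

The last claim does not depend on (\ref{assum}), and we shall use it again for
Theorem \ref{tri}.

\begin{claim}
\label{c5}If $n\geq1/\varepsilon$ and there are sets $Y_1,\dots,Y_p$
satisfying (a), (b) and (c), then $B$ contains every $q$-degenerate graph of
order $n$.
\end{claim}

Thus $H\subset B$. This contradicts (\ref{assum}) and proves the theorem.

\subsubsection{Lemmas needed for the claims}

The first lemma is a form of an observation in \cite{NiRo09}, and the second
is standard.

\begin{lemma}
\label{closure}In a $q$-degenerate graph every vertex set $S_0$ lies in a set
$S$ with $|S|\leq2|S_0|$ such that each vertex outside $S$ has at most $2q$
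neighbors in $S$.
\end{lemma}

\begin{proof}
Starting from $S_0$, keep adding vertices that have more than $2q$ neighbors
in the current set. After $k$ steps the set spans at least $2qk$ and at most
$q(|S_0|+k)$ edges, so $k\leq|S_0|$.
\end{proof}

\begin{lemma}
\label{sparse}Let $U$ be a vertex set and $m=(\varepsilon/2)^p|U|$. If
$js_{p+1}(R)<(m/p)^{p-1}$, then $U$ contains an $\varepsilon$-sparse set of
size at least $m$.
\end{lemma}

\begin{proof}
Suppose not. If $W\subset U$ and $|W|\geq2m$, then more than half of the
vertices $w\in W$ have $\rho(w,W)\geq\varepsilon/2$, since otherwise the
remaining ones form the required set. Put $U_0=U$. For $i=1,\dots,p$ choose
$v_i\in U_{i-1}$ with $\rho(v_i,U_{i-1})\geq\varepsilon/2$ and put
$U_i=U_{i-1}\cap\Gamma(v_i)$; finally choose $v_{p+1}\in U_p$. As
$|U_i|\geq(\varepsilon/2)^i|U|$, there are at least $m$ choices at each step.
So $v_1v_2$ lies in at least $m^{p-1}/(p-1)!$ red $(p+1)$-cliques, a
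contradiction.
\end{proof}

\begin{lemma}
\label{extend}Let $2\leq r\leq p$, let $A_1\times\dots\times A_{r-1}$ be rich,
and let $A_r$ be a nonempty set disjoint from $D(A_1),\dots,D(A_{r-1})$. Then
there is a rich box $V_1\times\dots\times V_r$ with $V_j\subset A_j$ and
$|V_j|\geq\kappa|A_j|$ for all $j$.
\end{lemma}

\begin{proof}
Each $w\in A_r$ has $d(w,A_j)\geq\varepsilon|A_j|$ for $j<r$. Hence the box
$\mathbf A=A_1\times\dots\times A_r$ has density
$\tau\geq\varepsilon^{r-1}\varepsilon^{(r-1)^2}\geq2\varepsilon^{r^2}$. Let
$k(\mathbf V)$ be the number of tuples in a box $\mathbf V$ that form a red
$K_r$. Put $\alpha=\varepsilon^{2r}/(2r)$, and choose a box
$\mathbf V=V_1\times\dots\times V_r\subset\mathbf A$ maximizing
$k(\mathbf V)/|\mathbf V|^{1-\alpha}$. Comparison with $\mathbf A$ shows that
the density of $\mathbf V$ is at least $\tau(|\mathbf A|/|\mathbf V|)^\alpha$.
So this density is at least $\tau$, and since it is at most $1$,
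\[
|V_j|/|A_j|\geq|\mathbf V|/|\mathbf A|\geq\tau^{1/\alpha}\geq\kappa.
\]

Let $\mathbf W\subset\mathbf V$ be a box with
$x=|\mathbf W|/|\mathbf V|\geq\varepsilon^{2r}$. Sorting tuples by their first
coordinate that lies outside the corresponding side of $\mathbf W$, we
partition $\mathbf V\setminus\mathbf W$ into at most $r$ boxes. By maximality,
such a box of size $y|\mathbf V|$ contains at most
$y^{1-\alpha}k(\mathbf V)\leq(y+\alpha)k(\mathbf V)$ of the counted tuples.
Therefore
\[
k(\mathbf W)\geq(x-r\alpha)k(\mathbf V)\geq xk(\mathbf V)/2,
\]
and $\mathbf W$ has density at least $\tau/2\geq\varepsilon^{r^2}$.
\end{proof}

We also need two embedding lemmas. The first uses the separator and requires
some spare room.

\begin{lemma}
\label{emb1}Let $H$ be a $q$-degenerate $\eta$-splittable graph of order $n$,
and let $V_0$ be an $\varepsilon$-sparse set with $|V_0|\geq4\eta n$. Let
$Z_1,\dots,Z_l$ be disjoint sets such that $d(w,Z_j)\leq a_j$ for all
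$w\in V_0\cup Z_j$. If
\[
\sum_{j=1}^l\left(|Z_j|-3qa_j-\eta n\right)\geq n,
\]
then $H\subset B$.
\end{lemma}

\begin{proof}
Enlarge the separator of $H$ by Lemma \ref{closure} to a set $S$ with
$|S|\leq2\eta n$. Embed $H[S]$ into $B[V_0]$ greedily, in a degenerate order.
This succeeds because at each step fewer than $|V_0|/2$ vertices are used, and
at most $q\varepsilon|V_0|\leq|V_0|/2$ are excluded by red edges.

Now embed the components of $H-S$ in turn. When we come to a component, fewer
than $n$ vertices are used, so some $Z_j$ has more than $3qa_j+\eta n$ unused
vertices. Embed the component into this $Z_j$ greedily, in a degenerate order.
It has at most $\eta n$ vertices, and each has at most $3q$ neighbors embedded
before it, which exclude at most $3qa_j$ vertices of $Z_j$.
\end{proof}

The second lemma is exact. In it, a vertex that sends only about a third of
its edges to $U$ in blue still counts with weight $\sigma$.

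\begin{lemma}
\label{emb2}Let $n\geq1/\varepsilon$, let $T$ and $Q$ be disjoint sets, and let
$U\subset T$ satisfy $(1-2\beta)n\leq|U|\leq n$. Suppose that
$d(w,U)\leq\beta n$ for $w\in U$ and $d(w,U)\leq2n/3$ for $w\in Q$. If
\begin{equation}
\sum_{w\in T}\left(1-400q^3\rho(w,U)\right)+\sigma|Q|>n-1,\label{weight}
\end{equation}
then $B$ contains every $q$-degenerate graph $H$ of order $n$.
\end{lemma}

\begin{proof}
Put $\lambda=1/(100q^2)$ and $s=\sum_{w\in T}\rho(w,U)$, and let
\[
U'=\{v\in U:d(v,T)\leq2s/\lambda\}.
\]
By Markov's inequality $|U'|\geq|U|-\lambda n/2$, so (\ref{const}) gives
\begin{equation}
|U'|-3q\beta n\geq(1-\lambda)n.\label{room}
\end{equation}

At least $n/(2q+1)$ vertices of $H$ have degree at most $2q$, and $H$ is
$(q+1)$-colorable. Hence there is an independent set $L$ of
$\lceil\lambda n\rceil$ such vertices. Lemma \ref{closure}, applied in $H-L$,
gives a set $P$ containing all neighbors of $L$ such that
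$|P|\leq4q|L|\leq n/10$ and each vertex of $H-L-P$ has at most $2q$ neighbors
in $P$. List first $H[P]$ and then $H-L-P$, both in a degenerate order. Every
vertex has at most $3q$ earlier neighbors in this list.

Embed $H-L$ in this order. A vertex of $U'$ is \emph{available} at a given
step if it is unused and joined in blue to the images of all earlier neighbors
of the current vertex. By (\ref{room}) some vertex is always available; choose
one uniformly at random.

Let $w\in Q$. While $P$ is being embedded, whatever the earlier choices, at
least
\[
(1-\lambda)n-n/10-2n/3\geq n/5
\]
of the at most $n$ available vertices are blue neighbors of $w$. So, for each
$u\in L$, with probability at least $25^{-q}$ all neighbors of $u$ are mapped
to blue neighbors of $w$. In that case call the pair $(u,w)$
\emph{successful}. As $|Q|\leq pn$, we can fix in advance
$\min\{|L|,|Q|\}\geq\lambda|Q|/p$ disjoint pairs in $L\times Q$. For some
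outcome, the number $g$ of successful pairs among them is at least
$25^{-q}\lambda|Q|/p=\sigma|Q|$. Take this outcome, and map $u$ to $w$ for each
of these $g$ pairs.

Finally, map the remaining vertices of $L$ into $T$ one by one. At each step at
most $n-1-g$ vertices of $T$ are used, and at most
$2q\cdot2s/\lambda=400q^3s$ are excluded by red edges. By (\ref{weight}) some
vertex of $T$ remains.
\end{proof}

\subsubsection{\label{Claims}Proofs of the claims}

\begin{proof}
[Proof of Claim \ref{c1}]By (\ref{assum}) we have
$js_{p+1}(R)<(\kappa^{p+4}n)^{p-1}$. So Lemma \ref{sparse} applies to every set
$U$ with $|U|\geq\kappa\mu n$, and gives an $\varepsilon$-sparse subset of size
at least $(\varepsilon/2)^p|U|\geq\kappa^{p+3}n\geq4\eta n$.

Remove from $X$ disjoint $\varepsilon$-sparse sets $Z_1,\dots,Z_l$, each of
size at least $(\varepsilon/2)^p\varepsilon n$, until fewer than
$\varepsilon n$ vertices remain. Then
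$l\leq p2^p\varepsilon^{-p-1}\leq\varepsilon^{-2p}$.

Let $s=\sum_{w\in X}\rho(w,V)$. At least half of the vertices $v\in V$ have
$d(v,X)\leq2s$. Classify them by the integers
$t_j=\lfloor\rho(v,Z_j)/\varepsilon\rfloor$, $j=1,\dots,l$. Some class has size
at least $(\varepsilon/2)^l|V|/2\geq\kappa\mu n$, and so it contains an
$\varepsilon$-sparse set $V_0$ with $|V_0|\geq4\eta n$. For this class put
$a_j=(t_j+1)\varepsilon|Z_j|$. Then $d(w,Z_j)\leq a_j$ for all
$w\in V_0\cup Z_j$, and $\sum_ja_j\leq2s+\varepsilon pn$. Since
$H\not\subset B$, Lemma \ref{emb1} gives
\[
n>|X|-\varepsilon n-3q(2s+\varepsilon pn)-l\eta n\geq|X|-6qs-4pq\varepsilon n.
\]
For $X=D(V)$ we have $s\leq\varepsilon pn$, which gives the second assertion.
\end{proof}

\begin{proof}
[Proof of Claim \ref{c2}]If (i) fails, the box with sides
$W_j=\Gamma(w)\cap V_j$ has density at least $\varepsilon^{p^2}$. So some
$v\in W_1$ completes at least this proportion of the tuples in
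$W_2\times\dots\times W_p$ to a red $K_p$; consider the edge $wv$.

If (ii) fails, we may assume that $W_j=\Gamma(u)\cap\Gamma(v)\cap V_j$ has size
at least $\varepsilon^2|V_j|$ for all $j\geq2$. Then
$V_1\times W_2\times\dots\times W_p$ has density at least $\varepsilon^{p^2}$,
and hence so does $W_2\times\dots\times W_p$; consider the edge $uv$.

In both cases the edge considered lies in at least
\[
\varepsilon^{p^2}\frac{(\varepsilon^2\mu n)^{p-1}}{(p-1)!}
\geq\kappa\,(\kappa^{p+2}n)^{p-1}\geq\eta n^{p-1}
\]
red $(p+1)$-cliques, contrary to (\ref{assum}).
\end{proof}

\begin{proof}
[Proof of Claim \ref{c3}]Put $h=(1+10pq\varepsilon)n$, so that
$ph-N\leq\beta n$. Given at most $p-1$ sets $V$, each of size at least
$\mu n$, Claim \ref{c1} shows that the number of vertices outside all the sets
$D(V)$ is at least
\begin{equation}
N-(p-1)h\geq h-\beta n\geq(1-\beta)n.\label{outside}
\end{equation}
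Start with the rich box whose only side is the whole vertex set, and apply
Lemma \ref{extend} for $r=2,\dots,p$. Each time let $A_r$ consist of all
vertices outside $D(A_1),\dots,D(A_{r-1})$, where $A_1,\dots,A_{r-1}$ are the
current sides. By (\ref{outside}) we obtain a rich box
$V_1\times\dots\times V_p$ with $|V_j|\geq\kappa^{p-1}n/2\geq\mu n/\varepsilon$.

Let $Y_i$ be the set of vertices outside $\bigcup_{j\neq i}D(V_j)$. Then
$|Y_i|\geq(1-\beta)n$ by (\ref{outside}). Claim \ref{c2}(i) gives
$Y_i\subset D(V_i)$, so the sets $Y_i$ are disjoint.

Fix $w\in Y_i$. For $j\neq i$ the set $V_j'=\Gamma(w)\cap V_j$ has size at
least $\varepsilon|V_j|\geq\mu n$. So, by (\ref{outside}), the set $Y'$ of
vertices outside $\bigcup_{j\neq i}D(V_j')$ has size at least $h-\beta n$.
Every $w'\in Y'$ satisfies
\[
|\Gamma(w)\cap\Gamma(w')\cap V_j|\geq\varepsilon^2|V_j|\qquad
\text{for all }j\neq i.
\]
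Thus $w'\in D(V_i)$ by Claim \ref{c2}(i), and $w'\notin\Gamma(w)$ by Claim
\ref{c2}(ii). It follows that
\[
d(w,Y_i)\leq|D(V_i)|-|Y'|\leq\beta n.
\]
If some $Y_i$ has more than $n$ vertices, keep only $n$ of them.
\end{proof}

\begin{proof}
[Proof of Claim \ref{c4}]Let $V\subset Y_i$ with $|V|\geq\mu n$, and put
$X=Y_i\cup D(V)$. By (a), $\sum_{w\in X}\rho(w,V)\leq\beta n+\varepsilon pn$.
Claim \ref{c1} gives $|X|\leq(1+10pq\varepsilon+6q\beta)n$, and so
\begin{equation}
|D(V)\setminus Y_i|\leq8q\beta n=\theta n/p.\label{few}
\end{equation}

Now let $A_j\subset Y_j$ be sets of which one, say $A_1$, has size at least
$\nu n$, while the others have size at least $\theta n$. Starting with $A_1$,
apply Lemma \ref{extend} for $r=2,\dots,p$, first removing from $A_r$ the sets
$D(V)$ for all current sides $V$. By (\ref{few}), at least
$\theta n/p\geq\nu n$ vertices of $A_r$ survive, so all sides keep size at
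least $\kappa^{p-1}\nu n\geq\mu n$. Hence $A_1\times\dots\times A_p$ contains a
rich box to which Claim \ref{c2} applies.

If (b) fails, the choice $A_j=\Gamma(w)\cap Y_j$ contradicts Claim
\ref{c2}(i). If (c) fails, there is $i$ such that
$A_j=\Gamma(u)\cap\Gamma(v)\cap Y_j$ has size at least $\theta n$ for all
$j\neq i$. With $A_i=Y_i$, this contradicts Claim \ref{c2}(ii).
\end{proof}

\begin{proof}
[Proof of Claim \ref{c5}]For $i=1,\dots,p$ set
\[
T_i=\{w:d(w,Y_i)<\theta n\},\qquad Q_i=\{w:\theta n\leq d(w,Y_i)\leq2n/3\}.
\]
By (a), $Y_i\subset T_i$. By (b), every vertex $w$ lies in some $T_i$, and if
this $i$ is unique, then $d(w,Y_i)<\nu n$.

Let $C$ be the set of vertices that lie in $T_i\cup Q_i$ for at least two
values of $i$. We show that $T_i\setminus C$ spans no red edge. Indeed, if
$uv$ is a red edge in $T_i$, then (c) gives $j\neq i$ with
$d(u,Y_j)+d(v,Y_j)<n+\theta n$. So $u$ or $v$ lies in $T_j\cup Q_j$, and hence
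in $C$.

Put $U_i=Y_i\setminus C$ if $|C|\leq\beta n$, and $U_i=Y_i$ otherwise. Define
\[
f_i(w)=
\begin{cases}
1-400q^3\rho(w,U_i), & w\in T_i,\\
\sigma, & w\in Q_i,\\
0, & \text{otherwise},
\end{cases}
\qquad\qquad f(w)=\sum_{i=1}^pf_i(w).
\]
As $|U_i|\geq(1-2\beta)n\geq n/2$, (\ref{const}) shows that $f_i(w)\geq3/4$ for
all $w\in T_i$, and that $f_i(w)\geq1-\sigma\beta/p$ if $w$ lies in $T_i$ and
in no other $T_j$. Therefore
\[
f(w)\geq1-\sigma\beta/p\quad\text{for all }w,\qquad
f(w)\geq1-\sigma\beta/p+\sigma\quad\text{for }w\in C.
\]

If $|C|>\beta n$, then $\sum_wf(w)\geq N-\sigma\beta n+\sigma|C|\geq N$. If
$|C|\leq\beta n$, then $\rho(w,U_i)=0$ for all $w\in T_i\setminus C$, so
$f(w)\geq1$ for every $w$. In either case $\sum_wf(w)\geq N>p(n-1)$. Hence
$\sum_wf_i(w)>n-1$ for some $i$, and Lemma \ref{emb2} applies to $T_i$, $Q_i$
and $U_i$.
\end{proof}

\subsection{\label{Stri}Proof of Theorem \ref{tri}}

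Let $p=2$. We reach the conditions (a), (b) and (c) by a cheaper route. Keep
the values of $\varepsilon,\beta,\theta,\nu$, so that $\beta=44q\varepsilon$
and $\theta=16q\beta$, but now set
\[
\delta=\varepsilon^5,\qquad\mu=\delta^{200q}\nu,\qquad
\eta=(4q)^{-12000q}\leq\delta\mu.
\]
Assume (\ref{assum}) as before. By Lemma \ref{sparse}, every set $U$ with
$|U|\geq\mu n/2$ contains an $\varepsilon$-sparse set of size at least
$\varepsilon^2|U|/4\geq4\eta n$. Since every red edge lies in fewer than
$\delta\mu n$ red triangles,
\begin{equation}
\Gamma(w)\subset D_\delta(V)\qquad\text{whenever }V\subset\Gamma(w)
\text{ and }|V|\geq\mu n.\label{nbr}
\end{equation}

\begin{claim}
\label{t1}Let $|V|\geq\mu n$, and let $Y$ be a set, possibly empty, with
$d(w,Y)\leq a$ for all $w\in V\cup Y$. Then
$|Y\cup D_\delta(V)|\leq(1+8q\varepsilon)n+3qa$.
\end{claim}

\begin{proof}
Cover all but at most $\varepsilon n$ vertices of $D_\delta(V)\setminus Y$ by
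disjoint $\varepsilon$-sparse subsets $Z_1,\dots,Z_l$ of size at least
$\varepsilon^3n/4$; then $l\leq8\varepsilon^{-3}$. At least half of the
vertices $v\in V$ have $d(v,D_\delta(V))\leq4\delta n$, and so
$d(v,Z_j)\leq\varepsilon|Z_j|$ for all $j$. Choose among them an
$\varepsilon$-sparse set $V_0$ of size at least $4\eta n$. Lemma \ref{emb1},
applied to $Y,Z_1,\dots,Z_l$, gives
\[
n>|Y\cup D_\delta(V)|-\varepsilon n-3qa-6q\varepsilon n-(l+1)\eta n,
\]
and the claim follows.
\end{proof}

Write $Y(V)$ for the complement of $D_\delta(V)$. Call a set $Y$ \emph{thin}
if $|Y|\geq(1-\beta/2)n$ and $d(w,Y)\leq n/(100q)$ for all $w\in Y$.

\begin{claim}
\label{t2}Every set $A$ with $|A|\geq\nu n$ contains a set $V$ with
$|V|\geq\mu n$ such that $Y(V)$ is thin.
\end{claim}

\begin{proof}
Start with $V=A$. As long as some $w\in Y(V)$ has $d(w,Y(V))>n/(100q)$, select
such a vertex and replace $V$ by $V\cap\Gamma(w)$. Each step keeps at least a
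$\delta$-fraction of $V$, so $|V|\geq\mu n$ during the first $200q$ steps. By
(\ref{nbr}), $Y(V)$ is then disjoint from the red neighborhoods of all
vertices selected earlier. So each step adds more than $n/(100q)$ vertices to
the union of these neighborhoods, and the process stops after fewer than
$200q$ steps. Finally, Claim \ref{t1} with $Y=\varnothing$ gives
$|Y(V)|\geq2n-1-(1+8q\varepsilon)n\geq(1-\beta/2)n$.
\end{proof}

\begin{claim}
\label{t3}If $V\subset Y$, $|V|\geq\mu n$, and both $Y$ and $Y(V)$ are thin,
then $|Y\cap Y(V)|<\varepsilon n$, and some $v\in V$ has $d(v,Y)\leq\beta n$.
\end{claim}

\begin{proof}
By Claim \ref{t1}, $|Y\cup D_\delta(V)|\leq1.04n$, and so
$|Y(V)\setminus Y|\geq0.9n$. If $|Y\cap Y(V)|\geq\varepsilon n$, choose an
$\varepsilon$-sparse set $V_0\subset Y\cap Y(V)$ of size at least $4\eta n$.
Lemma \ref{emb1} with $Z_1=Y$, $Z_2=Y(V)\setminus Y$ and $a_1=a_2=n/(100q)$
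then gives $H\subset B$, a contradiction. Hence
$|Y\cap Y(V)|<\varepsilon n$, and the average of $d(v,Y)$ over $v\in V$ is
$\sum_{w\in Y}\rho(w,V)\leq2\delta n+\varepsilon n\leq\beta n$.
\end{proof}

By Claim \ref{t2} there is a thin set $Y$. Claims \ref{t2} and \ref{t3},
applied with $A=Y$, give a second thin set $Y'$ with
$|Y\cap Y'|<\varepsilon n$. In any thin set, fewer than $\nu n$ vertices have
more than $\beta n$ red neighbors in that set; otherwise we could take these
vertices as $A$ in Claim \ref{t2} and contradict Claim \ref{t3}. Delete these
vertices and $Y\cap Y'$ from $Y$ and $Y'$, and keep at most $n$ vertices of
each set. As $\varepsilon+\nu\leq\beta/2$, we obtain disjoint sets $Y_1,Y_2$
satisfying (a).

Property (c) holds because $\eta\leq\theta$. If (b) fails, we may assume that
$d(w,Y_1)\geq\nu n$ and $d(w,Y_2)\geq\theta n$. For $V=\Gamma(w)\cap Y_1$,
(\ref{nbr}) and Claim \ref{t1} give
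\[
(1-\beta)n+\theta n\leq|Y_1\cup D_\delta(V)|\leq(1+8q\varepsilon+3q\beta)n,
\]
which is false since $\theta=16q\beta$. So (b) holds, and Claim \ref{c5} gives
$H\subset B$. This contradiction proves the theorem.\hfill$\Box$

\section{\label{Sconv}Graphs that are not splittable}

Theorem \ref{conv} follows from two lemmas. Write $[s]=\{1,\dots,s\}$, and let
$\alpha(F)$ be the independence number of $F$. In this section \emph{distance}
means Hamming distance in $[s]^d$. The first lemma is proved by Erd\H{o}s's
deletion method.

\begin{lemma}
\label{host}For all integers $s,\ell\geq2$ there are $d$ and a graph $F$ with
$V(F)\subset[s]^d$ and $0<\alpha(F)\leq4|F|/s$ such that

(i) adjacent vertices of $F$ are at distance $1$;

(ii) every set of vertices with pairwise distances less than $2\ell$ induces a
forest.
\end{lemma}

\begin{proof}
Let $d$ be large. Join each pair of points of $[s]^d$ at distance $1$
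independently with probability $s/d$. The \emph{direction} of such a pair is
the coordinate in which its points differ.

Let $A\subset[s]^d$ with $|A|\geq2s^{d-1}$. The $s^{d-1}$ lines of a given
direction partition $[s]^d$, so $A$ contains at least
$|A|-s^{d-1}\geq s^{d-1}$ pairs of each direction. Hence $A$ is independent
with probability at most $(1-s/d)^{ds^{d-1}}\leq e^{-s^d}$. The probability
that some such $A$ is independent is at most $(2/e)^{s^d}<1/2$.

A \emph{trail} is a walk without repeated edges. Call a vertex \emph{bad} if it
starts a trail of length at most $2\ell$ that has two edges of the same
direction. For a given vertex there are at most $j^2d^{j-1}s^j$ possible trails
of this kind of length $j$, and each is present with probability $(s/d)^j$. So
a vertex is bad with probability at most $(2\ell)^3s^{4\ell}/d<1/4$, and with
probability more than $1/2$ at most half of the vertices are bad.

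Take an outcome with both properties, and delete the bad vertices to obtain
$F$. Then $\alpha(F)<2s^{d-1}\leq4|F|/s$. The ends of a trail in $F$ of length
$j\leq2\ell$ are at distance exactly $j$. Thus $F$ has no cycle of length at
most $2\ell$, and every longer cycle contains two vertices at distance $2\ell$.
This proves (ii).
\end{proof}

\begin{lemma}
\label{split}For every $0<\eta<1$ there is $\ell$ with the following property.
Let $s,d$ be arbitrary and let $F$ satisfy (i) and (ii) of Lemma \ref{host}.
Let $H$ be a graph of order $n$, and let $\varphi:V(H)\rightarrow V(F)$ map
adjacent vertices to equal or adjacent vertices. If
$|\varphi^{-1}(x)|\leq\eta^2n/3$ for all $x$, then $H$ is $\eta$-splittable.
\end{lemma}

\begin{proof}
Put $m=\lceil3/\eta\rceil$ and $\ell=\lceil(6m/\eta^2)^2\rceil$. Call
$u,v\in V(H)$ \emph{far} if $\varphi(u)$ and $\varphi(v)$ are at distance at
least $\ell$. Take independent uniform bits $\xi(i,a)\in\{0,1\}$ for
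$i\in[d]$, $a\in[s]$, and set
\[
h(u)=\sum_{i=1}^d\xi\left(i,\varphi(u)_i\right).
\]
By (i), $h$ changes by at most $1$ along each edge of $H$. If $\varphi(u)$ and
$\varphi(v)$ are at distance $k\geq\ell$, then $h(u)-h(v)+k$ is a sum of $2k$
independent uniform bits, so it takes each value with probability at most
$\binom{2k}k4^{-k}\leq\ell^{-1/2}$. We may therefore fix the bits so that at
most $2m\ell^{-1/2}n^2\leq\eta^2n^2/3$ ordered far pairs satisfy
$|h(u)-h(v)|<m$. We now delete vertices of $H$ in three rounds, at most
$\eta n/3$ in each.

First, classify the vertices by the value of $h$ modulo $m$, and delete the
smallest of the $m$ classes. On each remaining component the values of $h$
differ by less than $m$.

Second, in each remaining component $C$ with $|C|>\eta n$, choose a vertex that
is far from the fewest vertices of $C$, and delete the vertices of $C$ that are
far from it. Their number is at most the number of ordered far pairs in $C$
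divided by $\eta n$, so at most $\eta n/3$ vertices are deleted in all. Let
$C'$ be the rest of $C$. By (ii), $\varphi(C')$ induces a forest in $F$.

Third, give each vertex $x$ of this forest the weight
$|\varphi^{-1}(x)\cap C'|$, and root its trees. As long as possible, mark a
vertex farthest from its root among those whose subtree has weight more than
$\eta n$, and discard that subtree. At most $|C'|/(\eta n)$ vertices are
marked, and without them every component of the forest has weight at most
$\eta n$. Delete from $C'$ the preimages of the marked vertices. Over all $C$
at most $1/\eta$ vertices are marked, so at most $\eta n/3$ vertices are
deleted.

All remaining components of $H$ have order at most $\eta n$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{conv}]Take $\ell$ from Lemma \ref{split} and
$s=\lceil48K/\eta^2\rceil$, and let $F$ be given by Lemma \ref{host}. Set
$p_0=2\alpha(F)$. For $p\geq p_0$ and $n\geq3/\eta^2$ put
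\[
j=\left\lfloor\frac{p-1}{\alpha(F)}\right\rfloor\geq\frac p{2\alpha(F)},
\qquad t=\left\lfloor\frac{\eta^2n}3\right\rfloor\geq\frac{\eta^2n}6.
\]
Form $B$ from $j$ disjoint copies of $F$ by replacing each vertex with a $K_t$
and each edge with a $K_{t,t}$, and let $R$ be the complement of $B$. The
cliques of $R$ have order at most $j\alpha(F)<p$. A copy of the connected graph
$H$ in $B$ would give a map $\varphi$ as in Lemma \ref{split}, so
$H\not\subset B$. Hence
\[
r(K_p,H)>j|F|t\geq\frac p2\cdot\frac s4\cdot\frac{\eta^2n}6\geq Kpn,
\]
as required.
\end{proof}

\section{\label{Sbook}Books that are not good}

It remains to prove Theorem \ref{book}. We shall color $K_{2n}$ with no red
triangle and no blue $B_{q,n}$. This suffices: adding $p-3$ blue cliques of
order $n-1$, with all other new edges red, we get a coloring on
$(p-1)(n-1)+2$ vertices with no red $K_p$ and no blue $B_{q,n}$.

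Take disjoint sets $X$ and $Y$ of size $n$, and place a red perfect matching
in each. For each matching edge $xx'$ in $X$ and each matching edge $yy'$ in
$Y$, color red either $xy$ and $x'y'$, or $xy'$ and $x'y$, choosing
independently with equal probabilities. Color all other edges blue. A red
triangle would contain a matching edge, but the ends of such an edge have no
common red neighbor. So $R$ is triangle-free.

Given $q$ vertices of $X$ and $q$ vertices of $Y$, all edges between them are
blue with probability $0$ if either set contains a matching edge, and with
probability $2^{-q^2}$ otherwise. Two vertices on one side have the same red
neighbors on the other side with probability at most $2^{-n/2}$. Since
$20\leq n\leq2^{q/2}$, we have $q\geq9$ and
\[
\binom nq^2 2^{-q^2}+n^2 2^{-n/2}\leq\frac1{(q!)^2}+\frac{400}{1024}<1.
\]
Fix a coloring in which none of these events occurs.

Let $I$ be a blue $q$-clique. We show that fewer than $n$ vertices, counting
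those of $I$, have no red neighbor in $I$.

If $I$ lies on one side, say in $X$, then exactly $n-q$ vertices of $X$ and at
most $q-1$ vertices of $Y$ have no red neighbor in $I$. Otherwise we may assume
that $I$ contains two vertices of $X$ and a vertex of $Y$. The first two have
different sets of $n/2$ red neighbors in $Y$, and the third has $n/2$ red
neighbors in $X$. So more than $n$ of the $2n$ vertices have a red neighbor in
$I$.

Thus $B_{q,n}\not\subset B$, and Theorem \ref{book} is proved.\hfill$\Box$

\end{document}
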